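# A short proof of the Potapov–Krotov bounds on the number of n-ary quasigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q(n,k)$ be the number of $n$-ary quasigroups of order $k$. We give a short proof of the two-sided estimate of Potapov and Krotov, including their explicit constant. The upper bound comes from computing one average, and the lower bound from one recurrence. Both arguments prove more than the original estimate. In particular $\log_2Q(n,k)\le(k-1)(k/2)^n$, which for even $k$ is sharp up to the factor $k-1$.

## 1. Introduction

Let $\Sigma$ be a set of $k$ symbols. The elements of $\Sigma^n$ are *cells*. A *line* is a set of $k$ cells obtained by fixing all coordinates but one. An *$n$-ary quasigroup of order $k$*, or Latin hypercube, is a map $f:\Sigma^n\to\Sigma$ that is bijective on every line. Let $Q(n,k)$ be the number of such maps. All logarithms are to base 2.

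**Theorem (Potapov and Krotov [1]).** *For all $n\ge2$ and $k\ge5$,*
$$
\Big(\frac{k-3}2\Big)^{n/2}\Big(\frac{k-1}2\Big)^{n/2}<\log Q(n,k)\le c_k(k-2)^n,
\qquad c_k=\frac{\log k!}{k-2}+\frac k{k-4}. \tag{1}
$$
*For odd $k=2m+1\ge5$, the lower bound holds in the sharper form*
$$
\log Q(n,k)\ge (m-1)^{\lfloor (n-1)/2\rfloor}\,m^{\lfloor n/2\rfloor+1}. \tag{2}
$$

We prove (1) and (2) in full. The paper [1] also contains a recurrence for $Q(n,4)$, which is a separate result and is not treated here.

### Previous work

Krotov, Potapov and Sokolova [2] proved $\log Q(n,k)\ge(k/2)^n$ for even $k$, and $\log Q(n,5)\ge3^{n/3-0.072}$. Together with (1) and (2), these are the best bounds I know to have been stated for fixed $k\ge5$ and growing $n$. The 2024 paper [3] still quotes the upper bound of order $(k-2)^n$. I know of no published proof of the theorem other than the original one.

Linial and Luria [4] studied the opposite regime, with $n$ fixed and $k\to\infty$. They extended Radhakrishnan's entropy proof [5] of Brègman's theorem and obtained $Q(n,k)\le((1+o(1))k/e^n)^{k^n}$.

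### What is new

**The upper bound.** The proof in [1] has three stages. It bounds the size of a set that meets no line exactly once. It then counts the extensions of a partial quasigroup through an auxiliary graph. Finally it solves a recurrence in $n$. We replace all three stages by one symmetry argument and concavity, which give the following.

**Theorem A.** *For all $n\ge1$ and $k\ge2$,*
$$
Q(n,k)\le\Big(1+\frac{k-1}{2^n}\Big)^{k^n}
\qquad\text{and}\qquad
\log Q(n,k)\le(k-1)\Big(\frac k2\Big)^n .
$$

Thus $\log Q(n,k)=\Theta((k/2)^n)$ for every fixed even $k$. Also, for every $k\ge 2$,
$$\limsup_{n\to\infty}\tfrac1n\log\log Q(n,k)\le\log k-1,$$
which is the inequality asked for in the second part of Problem 2 of [1].

The idea of counting the available symbols in lexicographic order comes from Linial and Luria. Theorem A can in fact be deduced from their general bound on multidimensional permanents, although this consequence for fixed $k$ seems to have been overlooked. We do not use their bound. Our proof needs only a first moment, with no entropy and no induction on the dimension.

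**The lower bound.** We keep the Latin square of [1] and the method of composing and switching from [1, 2]. The simplification here is in the counting. The single inequality (6) replaces the count of components of the square and the separate constructions for odd and even $n$. It also applies to $k=5$, whereas the square of [1] is constructed only for $k\ge7$. It improves the exponential rate for every odd $k\ge5$.

**Theorem B.** *For all $n\ge1$ and $k=2m+1\ge5$,*
$$
\log Q(n,k)\ge\big(m^2(m-1)^2+m-1\big)^{\lfloor (n-1)/4\rfloor}.
$$

For $k=5$, the base of the exponential rises from $3^{1/3}\approx1.442$ to $5^{1/4}\approx1.495$. For $k=7$, it rises from $36^{1/4}$ to $38^{1/4}$.

## 2. The upper bound

### Proof of Theorem A

Let $\Sigma=\{0,\dots,k-1\}$. Given a quasigroup $f$, call a symbol *free* at the cell $x$ if it occurs in no cell obtained from $x$ by decreasing one coordinate. Let $N=N(f,x)$ be the number of free symbols. The symbol $f(x)$ is always free. Write $\mathbb E$ for the uniform average over all quasigroups $f$ and all cells $x$.

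Fill an empty array in lexicographic order, choosing at each cell a uniformly random free symbol, and giving up if there is none. (This is the standard random descent in a search tree; see [6].) A given quasigroup $f$ is produced with probability $p(f)=\prod_x N(f,x)^{-1}$. These probabilities sum to at most 1, so $\mathbb E\,p\le1/Q(n,k)$. By concavity of the logarithm,
$$
\log Q(n,k)\le-\log\mathbb E\,p\le-\mathbb E\log p=k^n\,\mathbb E\log N. \tag{3}
$$

Now consider all triples $(f,x,s)$ with $s\ne f(x)$. Let $y_i\ne x_i$ be the position of $s$ on the line through $x$ in direction $i$. Then $s$ is free at $x$ exactly when $y_i>x_i$ for all $i$.

For a fixed $i$, swap the two layers of the array whose $i$-th coordinates are $x_i$ and $y_i$, moving the marked cell $x$ with its layer. This is an involution on the triples. It exchanges $x_i$ and $y_i$, and leaves $x_j$ and $y_j$ unchanged for $j\ne i$. Hence all $2^n$ sign patterns of $(y_1-x_1,\dots,y_n-x_n)$ occur equally often, and so
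$$
\mathbb E N=1+\frac{k-1}{2^n}.
$$

The first bound now follows from (3) and $\mathbb E\log N\le\log\mathbb EN$. The second follows from (3) and $\log N\le N-1$, which holds for all positive integers $N$. ∎

### The explicit constant in (1)

Since $k/2<k-2$ for $k\ge5$, Theorem A already gives the upper bound in (1) with a constant independent of $n$. Recovering the particular constant $c_k$ is a matter of arithmetic.

Put $\lambda=k/(k-2)$, $\tau_n=(k-1)/2^n$ and $b_n=\lambda^n\log(1+\tau_n)$. Theorem A says that $\log Q(n,k)\le b_n(k-2)^n$. Bernoulli's inequality with exponent $2/(k-2)<1$ gives
$$
(1+\tau_n)^\lambda\le(1+\tau_n)\Big(1+\frac{2\tau_n}{k-2}\Big). \tag{4}
$$

For $n\ge3$ we have $2(1+\tau_n)\le(k+7)/4\le k-2$. So the right side of (4) is at most $1+2\tau_n=1+\tau_{n-1}$, and $b_n\le b_{n-1}$.

For $n=2$ the right side of (4) is at most $2\cdot\frac{k+3}4\le2\cdot\frac{k+1}3<2\,(k!)^{1/k}$. The last step holds because $(k+1)^k/k!=\prod_{j=1}^k(1+1/j)^j<3^k$.

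Therefore, for all $n\ge2$,
$$
b_n\le b_2<\lambda\Big(1+\frac{\log k!}k\Big)=\frac{k}{k-2}+\frac{\log k!}{k-2}<c_k. \qquad ∎
$$

## 3. The lower bound

For even $k=2m$ we use the standard construction [2]. Let $\Sigma=\mathbb Z_m\times\mathbb Z_2$. Each of the $2^{m^n}$ maps $\omega:\mathbb Z_m^n\to\mathbb Z_2$ gives a different quasigroup
$$
\big((a_1,e_1),\dots,(a_n,e_n)\big)\mapsto\Big(\sum a_i,\ \omega(a_1,\dots,a_n)+\sum e_i\Big).
$$
So $\log Q(n,k)\ge(k/2)^n$, which exceeds the left side of (1).

From now on let $k=2m+1\ge5$. The two exponents in (2) sum to $n$, and the exponent of $m$ exceeds $n/2$. Hence (2) implies the strict lower bound in (1), and it remains to prove (2).

### The square

We need a Latin square $*$ on $\Sigma$ and a family $\mathcal P$ of disjoint two-element subsets of $\Sigma$ with the following property. Here $A*B=\{a*b:a\in A,\ b\in B\}$.

> **(S)** Each $P\in\mathcal P$ equals $A*B$ for $m-1$ ordered pairs $(A,B)\in\mathcal P^2$.

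For $m\ge3$ we use the square of [1]. Let $\circ$ be a Latin square on $\{1,\dots,m\}$ with $a\circ a=a$ for all $a$. Such squares are classical. For odd $m$, take $2a-b$ on $\mathbb Z_m$. For even $m$, take this square on $\mathbb Z_{m-1}$, copy the entry of each cell $(a,a+1)$ to new cells $(a,\infty)$ and $(\infty,a+1)$, and then write $\infty$ in the cells $(a,a+1)$ and $(\infty,\infty)$.

Let $\Sigma=\{-m,\dots,m\}$. Regard each set $T_a=\{0,a,-a\}$, $1\le a\le m$, as a copy of $\mathbb Z_3$ with identity $0$. Define
$$
x*y=\begin{cases}\text{the sum of $x$ and $y$ in }T_a,&\text{if }x,y\in T_a\text{ for some }a,\\[2pt] \operatorname{sgn}(xy)\,\big(|x|\circ|y|\big),&\text{otherwise.}\end{cases}
$$

The element $0$ is an identity. Left multiplication by $a$ or $-a$ permutes $T_a$, and maps $\{\pm b\}$ onto $\{\pm(a\circ b)\}$ for each $b\ne a$. It is therefore bijective, and the same argument applies to right multiplication. So $*$ is a Latin square. Each symbol of $\circ$ occurs $m-1$ times off the diagonal, so (S) holds for the family $\mathcal P$ of the $m$ pairs $\{\pm a\}$.

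For $m=2$, take $\mathcal P=\{\{0,1\}\}$ and the following square on $\{0,\dots,4\}$, from [2]:
$$
\begin{array}{ccccc}
0&1&2&3&4\\ 1&0&3&4&2\\ 2&4&0&1&3\\ 3&2&4&0&1\\ 4&3&1&2&0
\end{array}
$$

### The recurrence

Call two cells adjacent if they lie on a common line. For $P\in\mathcal P$, a *$P$-component* of a quasigroup $f$ is a connected component of $f^{-1}(P)$. Every line contains exactly two cells of $f^{-1}(P)$, and they lie in the same component.

Let $t_n$ be the largest $t$ such that some $n$-ary quasigroup has at least $t$ $P$-components for every $P\in\mathcal P$. Exchanging the two symbols on each of any chosen components only permutes the entries of each line. Different choices give different quasigroups, so
$$
\log Q(n,k)\ge|\mathcal P|\,t_n. \tag{5}
$$

**Lemma.** *For all $p,q\ge1$,*
$$
t_{p+q}\ge(m-1)\,t_p\,t_q+1. \tag{6}
$$

*Proof.* Let $g$ and $h$ attain $t_p$ and $t_q$, and consider the quasigroup $f(x,y)=g(x)*h(y)$. Fix $P\in\mathcal P$. Choose one of the $m-1$ pairs $(A,B)$ in (S), an $A$-component $C$ of $g$, and a $B$-component $D$ of $h$.

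The set $C\times D$ lies in $f^{-1}(P)$, and every line that meets it meets it twice. It is therefore a nonempty union of $P$-components. There are at least $(m-1)t_pt_q$ such sets, and they are pairwise disjoint.

The sets $A$ cover at most $2(m-1)<k$ symbols. Choose $x$ with $g(x)$ in none of them, and then $y$ with $f(x,y)\in P$. The cell $(x,y)$ lies in one further $P$-component. ∎

### Proof of (2) for $k\ge7$

Since $t_1=1$, the lemma gives $t_2\ge m$, and then $t_{n+2}\ge m(m-1)\,t_n$. Hence
$$
t_n\ge(m-1)^{\lfloor(n-1)/2\rfloor}m^{\lfloor n/2\rfloor}.
$$
As $|\mathcal P|=m$, inequality (5) gives (2). ∎

### Proof of (2) for $k=5$

Here (2) reads $\log Q(n,5)\ge2^{\lfloor n/2\rfloor+1}$. The lemma gives
$$t_2\ge2,\qquad t_4\ge5,\qquad t_8\ge26,\qquad t_{13}>t_{12}\ge131>2^7,\qquad t_{n+2}\ge2t_n .$$
By (5), this settles all $n\ge12$.

For smaller $n$ a crude count is enough. There are $161280$ Latin squares of order 5 (see [7]), so $161280/5!=1344>2^{10}$ of them satisfy $L(s,0)=s$ for all $s$. For such a square $L$ and an $n$-ary quasigroup $g$, the quasigroup $L(g(x),y)$ determines both $g$ and $L$. Thus $Q(n+1,5)>2^{10}Q(n,5)$, and $\log Q(n,5)>10(n-1)$. This is at least $2^{\lfloor n/2\rfloor+1}$ for $2\le n\le11$. ∎

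This completes the proof of (1) and (2).

### Proof of Theorem B

The lemma gives $t_2\ge m$ and $t_4\ge(m-1)m^2+1$. Hence
$$
t_{n+4}\ge(m-1)\,t_4\,t_n\ge\big(m^2(m-1)^2+m-1\big)\,t_n .
$$
Iterate this from $t_1,\dots,t_4\ge1$ and apply (5). ∎
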